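\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}

\numberwithin{equation}{section}

\begin{document}

\title[Flow equivalence by a change of generators]{Flow equivalence of graph algebras by a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bates and Pask showed that proper out-splittings preserve the
isomorphism class of a graph $C^*$-algebra, and that in-delays, proper
out-delays and proper in-splittings preserve its strong Morita
equivalence class. We give a short proof of these results for
arbitrary directed graphs, using nothing about graph algebras beyond
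their universal property. The proof also identifies the algebra of the
new graph explicitly. We show by example that the converse statements
of Bates and Pask fail in general, and we prove corrected converses
when the $K$-groups have finite rank.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the theorems of Bates and Pask
\cite{bp} on splittings and delays of directed graphs. Our starting
point is that each of these constructions merely rewrites the
Cuntz-Krieger relations, provided that we stop requiring the vertex
projections to be orthogonal.

The constructions come from symbolic dynamics. Conjugacy of edge
shifts of finite graphs is generated by in-splittings and
out-splittings \cite{wi,lm}, and flow equivalence is generated by
these together with the insertion of delays \cite{ps}. Cuntz and
Krieger proved that the stable isomorphism class of their algebras is
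an invariant of flow equivalence \cite{ck}. After work of Drinen and of
Drinen and Sieben on graph groupoids \cite{d,ds}, Bates and Pask
treated graphs which may have sinks and infinite emitters. Their
results have since become basic tools in the geometric classification
of graph algebras \cite{so,er}.

To compare $C^*(E)$ with the algebra of a delayed graph $F$, Bates and
Pask construct a homomorphism $C^*(E)\to C^*(F)$ and then take three
steps. They prove injectivity with the gauge-invariant uniqueness
theorem of \cite{bhrsz}. They identify the image with a corner by an
induction on the spanning elements $s_\mu s_\nu^*$. They prove that the
corner is full using the theory of saturated hereditary sets.
In-splittings are then reduced to in-delays by a further theorem. Crisp
and Gow \cite{cg} cover both kinds of delay with one contraction
theorem, whose proof takes the same three steps. Splittings can also be
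studied through strong shift equivalence of $C^*$-correspondences
\cite{bmr}.

We replace the three steps by Proposition~\ref{main}, whose proof takes
two paragraphs and which applies directly to both kinds of delay and to
in-splittings. No uniqueness theorem, ideal theory or analysis of paths
is needed. For out-splittings we simply exhibit two mutually inverse
homomorphisms.

Several ingredients have precedents. For out-splittings and delays our
maps $C^*(E)\to C^*(F)$ are those of \cite{bp}. Drinen and Tomforde
\cite[Lemma~2.10]{dt} proved injectivity for the desingularisation by
extending an $E$-family to an $F$-family on a larger Hilbert space, and
our map $\rho$ is a matrix form of their construction; they still
identify the corner by induction. Moves on finite graphs have been
studied for Leavitt path algebras through quiver representations by
Ko\c{c} and \"Ozayd{\i}n \cite{ko}, and through presentations by
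Preusser \cite{pr}; our local families are in the same spirit. Morita
equivalences implemented by a subspace of the larger algebra are
standard, and are used for graph moves in \cite{chl}. Graphs with heads
attached are used to describe corners of $C^*(E)\otimes\mathcal K$ in
\cite{agr}.

Section~\ref{basic} contains the general proposition.
Sections~\ref{os}, \ref{dels} and \ref{is} treat out-splittings, delays
and in-splittings, and Section~\ref{kth} discusses converses. For an
arbitrary directed graph $E$ we prove the following.

\begin{itemize}
\item[1.] A proper out-splitting does not change the isomorphism class
of $C^*(E)$ (Theorem~\ref{outsplit}).

\item[2.] A proper out-delay does not change its strong Morita
equivalence class. Neither does an out-delay satisfying a condition
which we call admissibility (Theorem~\ref{outdelay}).

\item[3.] No in-delay changes its strong Morita equivalence class
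(Theorem~\ref{indelay}).

\item[4.] A proper in-splitting does not change its strong Morita
equivalence class, and gives the same algebra as the associated
in-delay (Theorem~\ref{insplit} and Corollary~\ref{splitdelay}).
\end{itemize}

\noindent
In \cite[Theorems~4.2 and 5.3, Corollary~5.4]{bp} properness is also
said to be necessary in 2 and 4 (we use the numbering of the arXiv
version). Those assertions are false as stated, as
Examples~\ref{counter} show. We prove instead that admissibility is
necessary in 2, and properness in 4, whenever the $K$-groups of
$C^*(E)$ have finite rank (Theorem~\ref{converse}). This covers all
graphs with finitely many vertices.

\section{The $C^*$-algebra of a directed graph}\label{basic}

Graphs $E=(E^0,E^1,r,s)$ are countable, and $\mathbf N=\{0,1,2,\dots\}$.
A vertex $v$ is \emph{regular} if $s^{-1}(v)$ is finite and nonempty.
Otherwise it is a sink or an infinite emitter, and is called
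\emph{singular}.

\begin{dfn}
A \emph{local $E$-family} in a $C^*$-algebra consists of elements
$\{t_e:e\in E^1\}$ and projections $\{q_v:v\in E^0\}$ which satisfy, at
each vertex $v$, the relations
\begin{equation}\tag{$R_v$}
\begin{gathered}
q_vt_e=t_e\quad\text{and}\quad t_e^*t_{e'}=\delta_{e,e'}\,q_{r(e)}
\qquad\text{for }e,e'\in s^{-1}(v),\\
q_v=\sum_{s(e)=v}t_et_e^*\qquad\text{if $v$ is regular.}
\end{gathered}
\end{equation}
\end{dfn}

The first line says that the $t_e$ with $s(e)=v$ are partial isometries
with initial projections $q_{r(e)}$ and with mutually orthogonal range
projections lying under $q_v$. A \emph{Cuntz-Krieger $E$-family} is
thus a local family in which the $q_v$ are mutually orthogonal. The
algebra $C^*(E)$ is generated by a universal Cuntz-Krieger $E$-family
$\{s_e,p_v\}$. Throughout, $F$ is a second graph and $\{S_f,P_x\}$ is
the universal family in $C^*(F)$. We use two constructions.

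First, let $\{t_f,q_x\}$ be a local $F$-family in $C^*(E)$. Suppose
that each $x\in F^0$ has been given a \emph{level} $n(x)\in\mathbf N$,
in such a way that $q_xq_y=0$ for distinct vertices $x,y$ of the same
level. Let $\epsilon_{i,j}$ be the matrix units of
$\mathcal K=\mathcal K(\ell^2(\mathbf N))$. The elements
\begin{equation}\label{rho}
\rho(P_x)=q_x\otimes\epsilon_{n(x),n(x)},\qquad
\rho(S_f)=t_f\otimes\epsilon_{n(s(f)),n(r(f))}
\end{equation}
still satisfy each $(R_x)$, and the projections are now mutually
orthogonal. So \eqref{rho} defines a homomorphism
$\rho:C^*(F)\to C^*(E)\otimes\mathcal K$.

Second, let $u_x\in C^*(F)$ be partial isometries with $u_xu_x^*=P_x$,
and put
\begin{equation}\label{transport}
q'_x=u_x^*u_x,\qquad t'_f=u_{s(f)}^*S_fu_{r(f)}.
\end{equation}
For $f,g\in s^{-1}(x)$ we have $q'_xt'_f=t'_f$,
$(t'_f)^*t'_g=u_{r(f)}^*S_f^*S_gu_{r(g)}=\delta_{f,g}q'_{r(f)}$ and
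$t'_f(t'_f)^*=u_x^*S_fS_f^*u_x$. Hence $\{t'_f,q'_x\}$ is a local
$F$-family in $C^*(F)$.

\begin{prop}\label{main}
In this situation, suppose that $\{t_f,q_x\}$ generates $C^*(E)$ and
that
\begin{itemize}
\item[(a)] there is a homomorphism $\phi:C^*(E)\to C^*(F)$ with
$\phi(t_f)=t'_f$ and $\phi(q_x)=q'_x$ for all $f$ and $x$;
\item[(b)] $\rho(u_x)=q_x\otimes\epsilon_{n(x),0}$ for all $x$.
\end{itemize}
Then $C^*(F)$ is strongly Morita equivalent to $C^*(E)$, and
\begin{equation}\label{formula}
C^*(F)\cong\mathcal K\Big(\bigoplus_{x\in F^0}q_xC^*(E)\Big),
\end{equation}
the algebra of compact operators on the indicated Hilbert
$C^*(E)$-module.
\end{prop}

\begin{proof}
By (a) and (b), the identity $\rho(\phi(a))=a\otimes\epsilon_{0,0}$
holds for $a=t_f$ and $a=q_x$, and hence for all $a$. So $\phi$ is
injective, and we use it to regard $A=C^*(E)$ as a subalgebra of
$B=C^*(F)$. Since the $P_x$ are mutually orthogonal,
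\eqref{transport} gives
\[
u_x^*u_y=\delta_{x,y}\,q_x,\qquad P_x=u_xq_xu_x^*,\qquad
S_f=u_{s(f)}t_fu_{r(f)}^*.
\]

Let $X=\overline{\operatorname{span}}\{u_xa:x\in F^0,\ a\in A\}\subseteq B$.
By the first identity, $\overline{\operatorname{span}}\,X^*X$ is the
ideal of $A$ generated by the $q_x$. This ideal contains each
$t_f=q_{s(f)}t_f$, so it is $A$. Therefore $XX^*X\subseteq X$, and
$\overline{\operatorname{span}}\,XX^*$ is a $C^*$-subalgebra of $B$. By
the other two identities it contains the generators, so it is $B$.
Thus $X$, with inner products $\xi\eta^*$ and $\xi^*\eta$, is a
$B$--$A$ imprimitivity bimodule. As for any imprimitivity bimodule,
$B\cong\mathcal K(X_A)$ \cite[Proposition~3.8]{rw}. Finally,
$(a_x)\mapsto\sum_xu_xa_x$ preserves inner products by the first
identity, and so extends to an isomorphism of $\bigoplus_xq_xA$ onto
$X_A$.
\end{proof}

\section{Out-splittings}\label{os}

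Let $\mathcal P$ divide each nonempty set $s^{-1}(v)$ into nonempty
parts $\mathcal E_v^i$, $1\le i\le m(v)$. At a sink we take $m(v)=1$
and $\mathcal E_v^1=\emptyset$; this differs from \cite{bp} only in
notation. The \emph{out-split graph} $E_s(\mathcal P)$ has vertices
$v^i$ for $1\le i\le m(v)$, and for each $e\in\mathcal E_v^i$ it has
edges
\[
e^j:v^i\longrightarrow r(e)^j,\qquad 1\le j\le m(r(e)).
\]
We call $\mathcal P$ \emph{proper} if at each vertex there are finitely
many parts, at most one of them infinite.

\begin{thm}\label{outsplit}
If $\mathcal P$ is proper, then $C^*(E_s(\mathcal P))\cong C^*(E)$.
\end{thm}

\begin{proof}
Let $F=E_s(\mathcal P)$, and number the parts so that $\mathcal E_v^i$
is finite for $i\ge2$. Then $v^i$ is regular for $i\ge 2$, and $v^1$ is
regular exactly when $v$ is. In $C^*(E)$ put
\[
q_{v^i}=\sum_{e\in\mathcal E_v^i}s_es_e^*\quad(i\ge2),\qquad
q_{v^1}=p_v-\sum_{i\ge2}q_{v^i},\qquad t_{e^j}=s_eq_{r(e)^j}.
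\]
The $q_{v^i}$ are mutually orthogonal projections with
$\sum_iq_{v^i}=p_v$. So the $t_{e^j}$ are partial isometries with
initial projections $q_{r(e)^j}$, whose range projections are
orthogonal and add up over $j$ to $s_es_e^*$. Now $q_{v^i}$ dominates
$s_es_e^*$ for $e\in\mathcal E_v^i$, and is the sum of these
projections when $v^i$ is regular. Hence we have a Cuntz-Krieger
$F$-family, and a homomorphism $\rho:C^*(F)\to C^*(E)$ with
$\rho(P_x)=q_x$ and $\rho(S_f)=t_f$.

In $C^*(F)$ put $p'_v=\sum_iP_{v^i}$ and $s'_e=\sum_jS_{e^j}$. The
$p'_v$ are mutually orthogonal projections, $p'_{s(e)}s'_e=s'_e$, and
$(s'_e)^*s'_{e'}=\delta_{e,e'}p'_{r(e)}$. Moreover
$s'_e(s'_e)^*=\sum_jS_{e^j}S_{e^j}^*$, so
\begin{equation}\label{part}
P_{v^i}=\sum_{e\in\mathcal E_v^i}s'_e(s'_e)^*\qquad
\text{whenever $v^i$ is regular.}
\end{equation}
Summing over $i$ gives the remaining relation at a regular vertex $v$.
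So there is a homomorphism $\phi:C^*(E)\to C^*(F)$ with
$\phi(p_v)=p'_v$ and $\phi(s_e)=s'_e$.

Clearly $\rho\phi$ fixes $p_v$ and $s_e$. By \eqref{part}, $\phi\rho$
fixes $P_{v^i}$ for $i\ge2$. It therefore fixes $P_{v^1}$, by
subtraction from $p'_v$, and also $S_{e^j}=s'_eP_{r(e)^j}$. Thus $\rho$
and $\phi$ are mutually inverse.
\end{proof}

\begin{rmk}
The formulas for $\rho$ are implicit in the proof of surjectivity in
\cite[Theorem~3.2]{bp}; see also \cite{chlp}, where both maps are
described functorially for a splitting at a regular vertex. Checking
that these formulas define a homomorphism is all that is needed to
dispense with the uniqueness theorem.
\end{rmk}

\section{Delays}\label{dels}

A \emph{Drinen source-vector} $d_s$ assigns a number
$d_s(e)\in\mathbf N$ to each edge and a value
$d_s(v)\in\mathbf N\cup\{\infty\}$ to each vertex, with
$d_s(v)=\sup\{d_s(e):s(e)=v\}$ unless $v$ is a sink. The
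\emph{out-delayed graph} $d_s(E)$ has vertices $v^i$ for the integers
$0\le i\le d_s(v)$, and edges
\[
f(v)^i:v^{i-1}\longrightarrow v^i\quad(1\le i\le d_s(v)),\qquad
e:s(e)^{d_s(e)}\longrightarrow r(e)^0\quad(e\in E^1).
\]
In \cite{bp}, $d_s$ is \emph{strictly proper} if $v^i$ can be an
infinite emitter only when $i=d_s(v)<\infty$. It is \emph{proper} if
$d_s(E)$ can be reached from $E$ by finitely many strictly proper
out-delays. We call $d_s$ \emph{admissible} if, for each $v$, at most
one of the $v^i$ is an infinite emitter, and none is when
$d_s(v)=\infty$. Strictly proper vectors are admissible.

\begin{example}
List the edges leaving each infinite emitter and delay the $i$th by
$i$. Put $d_s(v)=\infty$ at the sinks, and make no other delays. This
vector is strictly proper, and $d_s(E)$ is the desingularisation of
\cite{dt}.
\end{example}

\begin{thm}\label{outdelay}
If $d_s$ is admissible or proper, then $C^*(d_s(E))$ is strongly Morita
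equivalent to $C^*(E)$.
\end{thm}

\begin{proof}
Strong Morita equivalence is transitive, so we may assume that $d=d_s$
is admissible. Let $F=d_s(E)$. Consider any elements $t_f$ and
projections $q_x$ such that
\begin{equation}\label{normal}
t_{f(v)^i}=q_{v^i}\qquad(1\le i\le d(v)),
\end{equation}
and put $q_{v^{d(v)+1}}=0$ when $d(v)<\infty$. Fix $v$, and let $e$
range over $s^{-1}(v)$. Then $(R_{v^i})$ says that
$t_e^*t_e=q_{r(e)^0}$ when $d(e)=i$, that $q_{v^{i+1}}$ and the
$t_et_e^*$ with $d(e)=i$ are mutually orthogonal subprojections of
$q_{v^i}$, and that
\begin{equation}\label{step}
q_{v^i}-q_{v^{i+1}}=\sum_{d(e)=i}t_et_e^*\qquad
\text{if $v^i$ is regular.}
\end{equation}
By admissibility, if one of $v^0,\dots,v^{i-1}$ is singular, then
$d(v)<\infty$ and $v^i,\dots,v^{d(v)}$ are all regular. So adding up
the equations \eqref{step} from one end or the other gives
\begin{equation}\label{solve}
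q_{v^i}=
\begin{cases}
q_{v^0}-\sum_{d(e)<i}t_et_e^*&\text{if $v^0,\dots,v^{i-1}$ are regular,}\\[2pt]
\sum_{d(e)\ge i}t_et_e^*&\text{otherwise,}
\end{cases}
\end{equation}
where the sums are finite.

In $C^*(E)$ take $t_e=s_e$ and $q_{v^0}=p_v$, and define the other
elements by \eqref{solve} and \eqref{normal}. Then $q_{v^i}$ is a
subprojection of $p_v$ which dominates $q_{v^{i+1}}$ and the $s_es_e^*$
with $d(e)\ge i$, and is orthogonal to the other $s_es_e^*$. Equation
\eqref{step} is immediate from \eqref{solve}, unless $i=d(v)$ and the
first case applies; then $v$ is regular and \eqref{step} is the
Cuntz-Krieger relation at $v$. So we have a local $F$-family which
generates $C^*(E)$. Give $v^i$ level $i$.

In $C^*(F)$ take $u_{v^0}=P_{v^0}$ and
$u_{v^i}=(S_{f(v)^1}\cdots S_{f(v)^i})^*$. Then
$u_{v^i}u_{v^i}^*=P_{v^i}$ and
$\rho(u_{v^i})=q_{v^i}\otimes\epsilon_{i,0}$, which is (b). Since
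$u_{v^{i-1}}^*S_{f(v)^i}=u_{v^i}^*$, the local family $\{t'_f,q'_x\}$
satisfies \eqref{normal}, so the first paragraph applies to it. The
$q'_{v^i}$ decrease with $i$, and therefore the $t'_e$ with $s(e)=v$
have mutually orthogonal ranges under $q'_{v^0}=P_{v^0}$. If $v$ is
regular then so is every $v^i$, and the sum of the equations
\eqref{step} is $P_{v^0}=\sum_{s(e)=v}t'_e(t'_e)^*$. Hence
$\{t'_e,P_{v^0}\}$ is a Cuntz-Krieger $E$-family. The resulting
homomorphism $\phi$ satisfies (a), because both local families obey
\eqref{solve} and \eqref{normal}. Now apply Proposition~\ref{main}.
\end{proof}

In-delays need no hypothesis. A \emph{Drinen range-vector} $d_r$
assigns $d_r(e)\in\mathbf N$ to each edge and
$d_r(v)\in\mathbf N\cup\{\infty\}$ to each vertex, with
$d_r(v)=\sup\{d_r(e):r(e)=v\}$ unless $v$ is a source. The
\emph{in-delayed graph} $d_r(E)$ has vertices $v_i$ for the integers
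$0\le i\le d_r(v)$, and edges
\[
f(v)_i:v_i\longrightarrow v_{i-1}\quad(1\le i\le d_r(v)),\qquad
e:s(e)_0\longrightarrow r(e)_{d_r(e)}\quad(e\in E^1).
\]
For a Hilbert module $Y$ and $k\le\infty$, let $Y^k$ denote the direct
sum of $k$ copies of $Y$.

\begin{thm}\label{indelay}
For every Drinen range-vector $d_r$, the algebra $C^*(d_r(E))$ is
strongly Morita equivalent to $C^*(E)$, and is isomorphic to
$\mathcal K\big(\bigoplus_v(p_vC^*(E))^{d_r(v)+1}\big)$.
\end{thm}

\begin{proof}
Let $F=d_r(E)$. Suppose that $q_{v_i}=q_v$ is independent of $i$ and
that $t_{f(v)_i}=q_v$. Then $(R_{v_i})$ holds trivially for $i\ge1$,
since $v_i$ emits only $f(v)_i$, and $(R_{v_0})$ is the relation
$(R_v)$ for $\{t_e,q_v\}$. In particular $t_e=s_e$ and $q_v=p_v$ give a
local $F$-family which generates $C^*(E)$. Give $v_i$ level $i$.

Take $u_{v_0}=P_{v_0}$ and $u_{v_i}=S_{f(v)_i}\cdots S_{f(v)_1}$. The
factor $S_{f(v)_j}$ has initial projection $P_{v_{j-1}}$ and range
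projection $P_{v_j}$. So $u_{v_i}u_{v_i}^*=P_{v_i}$, while
$q'_{v_i}=P_{v_0}$ and $t'_{f(v)_i}=u_{v_i}^*u_{v_i}=P_{v_0}$. By the
first paragraph $\{t'_e,P_{v_0}\}$ is a Cuntz-Krieger $E$-family, and
this gives (a). Also $\rho(u_{v_i})=p_v\otimes\epsilon_{i,0}$, which is
(b). Now apply Proposition~\ref{main}.
\end{proof}

\section{In-splittings}\label{is}

Now let $\mathcal P$ divide each nonempty set $r^{-1}(v)$ into nonempty
parts $\mathcal E_i^v$, $1\le i\le m(v)$, where $m(v)=\infty$ is
allowed. At a source we take $m(v)=1$ and $\mathcal E^v_1=\emptyset$.
The \emph{in-split graph} $E_r(\mathcal P)$ has vertices $v_i$ for
$1\le i\le m(v)$, and for each $e\in\mathcal E_i^v$ it has edges
\[
e_j:s(e)_j\longrightarrow v_i,\qquad 1\le j\le m(s(e)).
\]
We call $\mathcal P$ \emph{proper} if $m(v)=1$ at every singular
vertex. The \emph{associated in-delay} is given by
$d_{r,\mathcal P}(v)=m(v)-1$ and $d_{r,\mathcal P}(e)=i-1$ for
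$e\in\mathcal E_i^v$.

\begin{thm}\label{insplit}
If $\mathcal P$ is proper, then $C^*(E_r(\mathcal P))$ is strongly
Morita equivalent to $C^*(E)$, and is isomorphic to
$\mathcal K\big(\bigoplus_v(p_vC^*(E))^{m(v)}\big)$.
\end{thm}

\begin{proof}
Let $F=E_r(\mathcal P)$. The vertex $v_i$ emits one edge $e_i$ for each
$e\in s^{-1}(v)$. So if $q_{v_i}=q_v$ and $t_{e_i}=t_e$ are independent
of $i$, then each $(R_{v_i})$ is the relation $(R_v)$ for
$\{t_e,q_v\}$. In particular $t_e=s_e$ and $q_v=p_v$ give a local
$F$-family which generates $C^*(E)$. Give $v_i$ level $i-1$.

Take $u_{v_1}=P_{v_1}$. If $i\ge2$ then $v$ is regular, and we take
\[
u_{v_i}=\sum_{s(e)=v}S_{e_i}S_{e_1}^*.
\]
Since $r(e_i)=r(e_1)$, we have $u_{v_i}u_{v_i}^*=P_{v_i}$,
$u_{v_i}^*u_{v_i}=P_{v_1}$ and $u_{v_i}^*S_{e_i}=S_{e_1}$. Hence
$q'_{v_i}=P_{v_1}$ and $t'_{e_i}=S_{e_1}u_{r(e_1)}$ are independent of
$i$. By the first paragraph they form a Cuntz-Krieger $E$-family, and
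this gives (a). Condition (b) is clear for $i=1$, and for $i\geq 2$ we
have
\[
\rho(u_{v_i})=\sum_{s(e)=v}s_es_e^*\otimes\epsilon_{i-1,0}
=p_v\otimes\epsilon_{i-1,0}.
\]
Now apply Proposition~\ref{main}.
\end{proof}

The Hilbert modules in Theorems~\ref{indelay} and \ref{insplit} are the
same when $d_r=d_{r,\mathcal P}$. So we obtain the isomorphism of
\cite[Theorem~5.3]{bp} with no further work.

\begin{cor}\label{splitdelay}
If $\mathcal P$ is proper, then
$C^*(E_r(\mathcal P))\cong C^*(d_{r,\mathcal P}(E))$.
\end{cor}

\section{Converses and connections with $K$-theory}\label{kth}

Nothing above depends on this section. We first show that the ``only
if'' statements of \cite{bp} need to be amended.

\begin{examples}\label{counter}
\begin{itemize}
\item[(i)] Let $G$ have two vertices $v,w$ and infinitely many edges,
all from $v$ to $w$. Delay one edge by $1$ and leave the others alone.
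This out-delay is admissible, so it preserves the strong Morita
equivalence class. It is not proper. Indeed, $G$ has the property that
each infinite emitter sends all its edges to a single vertex, and
strictly proper out-delays preserve this property. In the delayed
graph, however, the infinite emitter $v^0$ sends edges to both $w^0$
and $v^1$.

\item[(ii)] Admissibility is not necessary in general either. Form $G'$
from $G$ by delaying infinitely many edges by $0$ and the infinitely
many others by $1$. Let $E$ be the disjoint union of infinitely many
copies of each of $G$ and $G'$. Turning one copy of $G$ into $G'$ is an
inadmissible out-delay with $d_s(E)\cong E$.

\item[(iii)] Let $H$ be the graph
$\bullet\rightarrow\bullet\leftarrow\bullet$. Let $H'$ be its
in-splitting at the sink into two parts, and $H''$ the associated
in-delay. Let $E$ be the disjoint union of infinitely many copies of
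each of $H$, $H'$ and $H''$, and let $\mathcal P$ split the sink of one
copy of $H$. Then $\mathcal P$ is not proper, but the graphs $E$,
$E_r(\mathcal P)$ and $d_{r,\mathcal P}(E)$ are isomorphic.
\end{itemize}
\end{examples}

A finiteness assumption excludes the last two examples. Let
$\mathcal C_E$ be the two-term complex of free abelian groups
\[
\partial:\mathbf ZE^0_{\mathrm{reg}}\longrightarrow\mathbf ZE^0,\qquad
\partial v=v-\sum_{s(e)=v}r(e),
\]
where $E^0_{\mathrm{reg}}$ is the set of regular vertices. We use two
published facts. For every graph,
$K_0(C^*(E))\cong\operatorname{coker}\partial$ and
$K_1(C^*(E))\cong\ker\partial$ \cite[Theorem~3.1]{dtk}. Strongly Morita
equivalent separable $C^*$-algebras are stably isomorphic \cite{bgr},
and so have the same $K$-groups.

When the kernel and cokernel of a two-term complex have finite rank,
let $\chi$ be the rank of the cokernel minus the rank of the kernel. If
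$E^0$ is finite then $\chi(\mathcal C_E)$ is the number of singular
vertices, an invariant familiar from \cite{so}.

\begin{thm}\label{converse}
Suppose that $K_0(C^*(E))$ and $K_1(C^*(E))$ have finite rank.
\begin{itemize}
\item[(i)] $C^*(d_s(E))$ is strongly Morita equivalent to $C^*(E)$ if
and only if $d_s$ is admissible.
\item[(ii)] $C^*(E_r(\mathcal P))$ is strongly Morita equivalent to
$C^*(E)$ if and only if $\mathcal P$ is proper, and this holds if and
only if $C^*(E_r(\mathcal P))\cong C^*(d_{r,\mathcal P}(E))$.
\end{itemize}
\end{thm}

\begin{proof}
Let $F$ be $d_s(E)$ or $E_r(\mathcal P)$, and suppose that $C^*(F)$ is
strongly Morita equivalent to $C^*(E)$. By the results of
Sections~\ref{dels} and \ref{is}, it remains only to deduce
admissibility or properness. We have
$\chi(\mathcal C_F)=\chi(\mathcal C_E)$. In each case we find a short
exact sequence of complexes whose terms are $\mathcal C_E$,
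$\mathcal C_F$ and a complex $\mathcal D$ with injective differential
and free cokernel. The long exact sequence in homology then shows that
$\chi(\mathcal D)$ is defined and equal to $0$, so this cokernel
vanishes.

(i) Write $d=d_s$. Embed $\mathcal C_E$ in $\mathcal C_F$ by
$v\mapsto\sum_iv^i$ on $\mathbf ZE^0_{\mathrm{reg}}$ and $v\mapsto v^0$
on $\mathbf ZE^0$. The quotient $\mathcal D$ is a direct sum over
$v\in E^0$. In the summand for $v$ the differential is
$\partial v^i=v^i-v^{i+1}$, where on the right $v^0$ and $v^{d(v)+1}$
are read as $0$. If $\partial(\sum_ic_iv^i)=0$, with $c_i=0$ for
singular $v^i$, then all the $c_i$ are equal. For regular $v$ such
elements have been factored out. For singular $v$, either some $v^i$ is
singular or $d(v)=\infty$, so all the $c_i$ vanish. Thus the
differential is injective.

In the cokernel, $v^i$ is identified with $v^{i+1}$ whenever $v^i$ is
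regular. So for regular $v$ the cokernel is $0$. If $v$ is singular and
$\sigma$ of the $v^i$ are singular, the cokernel is free of rank
$\sigma-1$ when $d(v)<\infty$, and of rank $\sigma$ when $d(v)=\infty$.
All these ranks vanish exactly when $d_s$ is admissible.

(ii) The map $v_i\mapsto v$ is a surjection
$\mathcal C_F\to\mathcal C_E$; let $\mathcal D$ be its kernel. The
codomain of $\mathcal D$ has as a basis the elements $v_i-v_1$ with
$i\ge2$, and the domain has as a basis those for which $v$ is regular.
Since $r(e_i)=r(e_1)$, we have $\partial(v_i-v_1)=v_i-v_1$. So the
differential is injective, and its cokernel is free on the $v_i-v_1$
with $v$ singular and $i\ge2$. This vanishes exactly when $\mathcal P$
is proper.
\end{proof}

\end{document}
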